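\documentclass[oneside,english]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Aut}{\mathit{Aut}}
\newcommand{\Fix}{\mathit{Fix}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\title{On pointwise periodic cellular automata and minimal counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Meyerovitch and Salo that a finitely generated group of cellular automata with only finite orbits is finite. The proof applies Baire's theorem to a minimal counterexample and uses no geometry of the group. The same method gives their results on expansive actions and on semigroups of cellular automata. We also show that total disconnectedness cannot be dropped from their theorem, which answers a question they raised.
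\end{abstract}

\maketitle

\section{Introduction}

A group or semigroup of transformations is called \textbf{pointwise periodic} when each of its orbits is finite.

\begin{question}\label{q:main}
When does pointwise periodicity force a group of homeomorphisms to be finite?
\end{question}

The classical positive answers, due to Montgomery \cite{Mo} and Kaul \cite{Ka}, concern connected manifolds. Meyerovitch and Salo found one in symbolic dynamics:

\begin{thm}[{\cite[Theorems 1.3 and 5.2]{MS}}]\label{thm:main}
Let $M$ be a semigroup, and let $X$ be an $M$-subshift, or a totally disconnected compact metric space with an expansive action of $M$. If a subgroup $G$ of $\Aut(X,M)$ is finitely generated and pointwise periodic, then $G$ is finite.
\end{thm}

Our purpose is to give a simpler proof. We attach to each closed $G$-invariant set $Y$ the subgroup of elements that never change the symbol at the origin of a point of $Y$. If $G$ is infinite, there is a minimal $Y$ for which this subgroup has infinite index. By Baire's theorem, some finite index subgroup acts trivially on a non-empty invariant open part of $Y$. Removing that part contradicts minimality.

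Two companion results come at little extra cost. The first was proved for $\ZZ^2$-subshifts by Ballier, Durand and Jeandel \cite[Theorem 3.8]{BDJ}, and for subshifts over finitely generated groups by Ballier \cite[Theorem 5.8]{Ba}.

\begin{thm}[{\cite[Theorem 2.5]{MS}}]\label{thm:expansive}
A compact metric space that carries an expansive, pointwise periodic action of a finitely generated group is finite.
\end{thm}

The second allows the cellular automata to be non-invertible.

\begin{thm}[{\cite[Theorems 1.6 and 5.1]{MS}}]\label{thm:semigroup}
Let $G$ be a group, and let $X$ be a $G$-subshift, or a compact metric space with an expansive action of $G$. Let $M$ be a semigroup of continuous self-maps of $X$ that commute with $G$. If $M$ is finitely generated and pointwise periodic, then $M$ is finite.
\end{thm}

The earlier routes to Theorem \ref{thm:main} that we know of use the word metric of $G$. In \cite{MS}, a theory of coding along horoballs shows that $G$ is equicontinuous, and an Arzel\`a--Ascoli argument then shows that it is finite. Equicontinuity also follows from the theorem of Auslander, Glasner and Weiss on distal actions \cite[Corollary 1.9]{AGW}, which is proved with cones in the Cayley graph. Liang, Shi, Xie and Xu \cite{LSXX} deduce Theorem \ref{thm:expansive} from that theorem, and the horoball method is developed further in \cite{DMP,BDP}. The most economical argument of this kind is Reid's \cite[Lemma 2.5]{Re}, which has antecedents in \cite{CM}. Applied to $X \times X$, it sorts pairs of points by the word length needed to separate them, and extracts an orbit that meets every level.

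The proof below needs no word metric, no action on pairs and no equicontinuity, and it does not construct an orbit. It quotes only Zorn's lemma, Baire's theorem and Schreier's lemma. Moreover, the same two steps prove Theorem \ref{thm:semigroup}, which has a separate proof in \cite{MS}.

Each of the two steps has precedents. The first imitates the standard proof that an infinite finitely generated group has a just-infinite quotient (see \cite{Gr}). It rests on the fact that periodicity can be tested by finitely many local conditions, which is also used in \cite[Lemma 3.9]{BDJ} and in the proof of \cite[Theorem 5.1]{MS}. The second is a passage from pointwise to uniform behavior that is familiar for a single cellular automaton on a transitive subshift \cite[Proposition 2]{GR}. For Baire category arguments of this type see \cite{CCP} and \cite[Claim 6.4]{BBE}. Removing an invariant open set is in the spirit of the Cantor--Bendixson analysis in \cite{BDJ}. What we add is the observation that a minimal counterexample can stand in for transitivity. We know Ballier's thesis only through \cite{MS} and have not compared our argument with his. Numbered references to \cite{MS} and \cite{Re} follow the arXiv versions.

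\section{Expansive actions and colorings}

All spaces are compact and Hausdorff, and all actions are by continuous maps. Groups act on the left and semigroups on the right. We write $\Aut(X,M)$ for the group of homeomorphisms of $X$ that commute with an action $X \curvearrowleft M$. A \textbf{subsystem} of a group action $G \curvearrowright X$ is a closed $G$-invariant subset, possibly empty. For a subgroup $N$ of $G$, the closed set of points fixed by all of $N$ is denoted by $\Fix(N)$. It is a subsystem when $N$ is normal.

\begin{defn}[Expansiveness]
An action $X \curvearrowleft M$ on a metric space $(X,d)$ is \textbf{expansive}, with constant $\epsilon>0$, if any two distinct points $x,y$ satisfy $d(x \cdot m,y \cdot m)>\epsilon$ for some $m \in M$. The definition for left actions is the same.
\end{defn}

\begin{defn}[Separating colorings]
A \textbf{coloring} of $X$ is a continuous map $c$ from $X$ to a finite discrete set. It is \textbf{separating} for $X \curvearrowleft M$ if each point $x$ is determined by $c(x)$ together with the colors $c(x\cdot m)$, $m \in M$.
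\end{defn}

An expansive action on a totally disconnected compact metric space has a separating coloring: take a finite partition into clopen sets of diameter less than $\epsilon$.

An \textbf{$M$-subshift} is a closed set $X \subseteq A^M$, with $A$ finite, that is invariant under the shifts $(x \cdot m)_k=x_{mk}$. If $M$ has an identity element, then $c(x)=x_1$ is a separating coloring, whatever the cardinality of $M$.

\begin{remark}
If $M$ has no identity, we include the existence of a separating coloring in the definition of a subshift. This is implicit in \cite{MS}, where the statements for subshifts and for expansive actions are treated as equivalent, and some such convention is necessary. Indeed, let $M$ be an infinite countable semigroup in which all products equal one element $z$. Let $X$ consist of the points of $\{0,1\}^M$ with $x_z=0$ and at most one non-zero coordinate. A permutation of $M \setminus \{z\}$ whose cycles are finite but of unbounded length induces a pointwise periodic automorphism of $X$ of infinite order.
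\end{remark}

Besides Zorn's lemma, we use two textbook facts.
\begin{itemize}
\item (Baire) If a non-empty compact Hausdorff space is a countable union of closed sets, then one of them has non-empty interior.
\item (Schreier) In a finitely generated group, every subgroup of finite index is finitely generated. In particular, there are only countably many such subgroups.
\end{itemize}

\section{Pointwise periodic groups of automorphisms}

The whole argument is contained in the proof of the next proposition. For totally disconnected $X$, its statement is a form of the equicontinuity result of \cite{AGW} and \cite[Proposition 5.8]{MS}.

\begin{prop}\label{prop:index}
Let $G \curvearrowright X$ be a pointwise periodic action of a finitely generated group, and let $c$ be a coloring of $X$. Then the subgroup $\{g \in G :~ c \circ g=c\}$ has finite index in $G$.
\end{prop}

\begin{proof}
For a subsystem $Y$ let
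$$H(Y):=\{g \in G :~ c(gy)=c(y) \mbox{ for all } y \in Y\}.$$
This is a subgroup, because $Y$ is invariant. Call $Y$ \textbf{large} if $H(Y)$ has infinite index. The empty set is not large. Suppose that $X$ is large.

\emph{Step 1: There is a minimal large subsystem.} By Zorn's lemma it suffices to show that the intersection $Y$ of a chain of large subsystems $Y_i$ is large. If it is not, then $H(Y)$ is generated by a finite set $F$. The open set
$$\{x \in X :~ c(fx)=c(x) \mbox{ for all } f \in F\}$$
contains $Y$, so by compactness it contains some $Y_i$. Then $H(Y_i)$ contains $F$, and hence $H(Y)$. This is impossible, since $Y_i$ is large.

\emph{Step 2: No large subsystem $Y$ is minimal.} Each point is fixed by a normal subgroup of finite index, namely the kernel of the action on its orbit. There are countably many such subgroups $N$, so by Baire's theorem one of the sets $Y \cap \Fix(N)$ has non-empty interior $U$ in $Y$. The interior of an invariant set is invariant, so $Y \setminus U$ is a proper subsystem of $Y$. As $N$ fixes every point of $U$,
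$$N \cap H(Y \setminus U) \subseteq H(Y).$$
Here $N$ has finite index and $H(Y)$ has infinite index, so $Y \setminus U$ is large.

The two steps contradict each other, so $X$ is not large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $c$ be a separating coloring for $X \curvearrowleft M$, and suppose $g \in G$ satisfies $c \circ g=c$. For all $x \in X$ and $m \in M$ we have $c(gx)=c(x)$ and
$$c((gx)\cdot m)=c(g(x \cdot m))=c(x \cdot m),$$
so $gx=x$. Thus the finite index subgroup in Proposition \ref{prop:index} is trivial, and $G$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expansive}]
Let $G \curvearrowright X$ be the action and $\epsilon$ an expansive constant. Suppose first that $X$ is totally disconnected. Then there is a coloring $c$ such that the colorings $c \circ g$, $g \in G$, separate points. By Proposition \ref{prop:index} there are only finitely many of them, so $X$ is finite.

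In general, let $N$ be a subgroup of finite index, and write $G=TN$ with $T$ finite. Distinct points $x,y \in \Fix(N)$ satisfy $\max_{t \in T} d(tx,ty)>\epsilon$, so $\Fix(N)$ is finite by compactness. These countably many sets cover $X$. Hence $X$ is a countable metric space, so it is totally disconnected and the first case applies.
\end{proof}

\section{Pointwise periodic semigroups of endomorphisms}

To prove Theorem \ref{thm:semigroup} we replace subgroups by right congruences.

\begin{defn}[Right congruences]
An equivalence relation $R$ on a monoid $M$ is a \textbf{right congruence} if $(a,b) \in R$ implies $(am,bm) \in R$ for all $m \in M$. Its \textbf{index} is the number of its classes.
\end{defn}

Schreier's lemma has the following well-known counterpart.

\begin{lem}\label{lem:congruence}
Let $R$ be a right congruence of finite index on a finitely generated monoid $M$. There is a finite set $F \subseteq R$ such that every right congruence containing $F$ contains $R$. In particular, there are only countably many such $R$.
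\end{lem}

\begin{proof}
Let $S$ be a finite generating set. Choose a representative in each class of $R$, and write $\overline{m}$ for the representative of $m$, with $\overline{1}=1$. The set
$$F:=\{(\overline{m}s,\overline{ms}) :~ m \in M,~ s \in S\}$$
is finite and contained in $R$. Let $\sim$ be a right congruence containing $F$. If $m \sim \overline{m}$, then $ms \sim \overline{m}s \sim \overline{ms}$ for every $s \in S$. By induction $m \sim \overline{m}$ for all $m$, so $\sim$ contains $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:semigroup}]
We may assume that $M$ contains the identity map. In the expansive case let $d$ be the metric and $\epsilon$ an expansive constant. In the subshift case let $\epsilon=\frac12$, and let $d(x,y)$ be $0$ if $x_1=y_1$ and $1$ otherwise. In both cases $d$ is continuous, and if $d(gx,gy)<\epsilon$ for all $g \in G$ then $x=y$.

For a subsystem $Y$ of $G \curvearrowright X$, not necessarily $M$-invariant, consider the right congruence
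$$R(Y):=\{(a,b) \in M \times M :~ y \cdot a=y \cdot b \mbox{ for all } y \in Y\}.$$
Call $Y$ large if $R(Y)$ has infinite index. If $M$ is infinite, then $X$ is large, and we reach a contradiction as before.

\emph{Step 1.} Let $Y$ be the intersection of a chain of large subsystems $Y_i$. Suppose that $R(Y)$ has finite index, and take $F \subseteq R(Y)$ as in Lemma \ref{lem:congruence}. The open set
$$\{x \in X :~ d(x \cdot a,x \cdot b)<\epsilon \mbox{ for all } (a,b) \in F\}$$
contains $Y$, and therefore some $Y_i$. For $y \in Y_i$ and $(a,b) \in F$ we get
$$d(g(y \cdot a),g(y \cdot b))=d((gy) \cdot a,(gy) \cdot b)<\epsilon \quad \mbox{for all } g \in G,$$
so $y \cdot a=y \cdot b$. Then $R(Y_i)$ contains $F$, and hence $R(Y)$, which is impossible. By Zorn's lemma there is a minimal large subsystem.

\emph{Step 2.} Let $Y$ be large, and so non-empty. For each right congruence $R$ of finite index consider the subsystem
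$$Y_R:=\{y \in Y :~ y \cdot a=y \cdot b \mbox{ for all } (a,b) \in R\}.$$
These countably many sets cover $Y$, because for each $y$ the right congruence $\{(a,b) :~ y \cdot a=y \cdot b\}$ has index $|y \cdot M|<\infty$. So some $Y_R$ has non-empty interior $U$ in $Y$, and $U$ is $G$-invariant. Since $R \cap R(Y \setminus U) \subseteq R(Y)$, the proper subsystem $Y \setminus U$ is large. Thus no large subsystem is minimal.
\end{proof}

\section{Concluding remarks}

\subsection{The role of total disconnectedness}

Theorem \ref{thm:semigroup} holds on arbitrary compact metric spaces. Whether the same is true of Theorem \ref{thm:main} is left open in \cite[Remark 5.3]{MS}. The following example shows that it is not.

\begin{example}[A pointwise periodic automorphism of infinite order of an expansive $\ZZ_+$-action]
Let $\TT=\RR/\ZZ$, and give $\TT^2$ the maximum metric. Consider the compact set
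$$X:=\TT \times \left(\{0\} \cup \{2^{-n} :~ n \ge 1\}\right) \subset \TT^2$$
and the maps
$$f(s,t):=(2s,2t), \qquad T(s,t):=(s+t,t).$$
They commute, both map $X$ onto itself, and $T$ is a homeomorphism. The map $f$ doubles every distance that is at most $\frac14$, so the monoid $\{f^n :~ n \ge 0\}$ acts expansively on $X$ with constant $\frac14$. The map $T$ fixes the points with $t=0$, and the points with $t=2^{-n}$ have least period $2^n$. So $T$ generates an infinite pointwise periodic group of automorphisms.
\end{example}

\subsection{What the geometric methods add}

Our argument uses finiteness of orbits to cover the space by countably many sets of fixed points. It therefore does not replace the methods of \cite{AGW,Re,DMP}, which also apply to distal actions. Nor have we revisited the results of \cite{MS} on inverse orbits and on tilings.

\begin{thebibliography}{99}

\bibitem{AGW} J.~Auslander, E.~Glasner and B.~Weiss. On recurrence in zero dimensional flows. \emph{Forum Math.}, 19:107--114, 2007.

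\bibitem{Ba} A.~Ballier. \emph{Propri\'et\'es structurelles, combinatoires et logiques des pavages}. PhD thesis, Aix-Marseille Universit\'e, 2009.

\bibitem{BDJ} A.~Ballier, B.~Durand and E.~Jeandel. Structural aspects of tilings. In \emph{STACS 2008}. arXiv:0802.2828.

\bibitem{BDP} N.~Bitar, S.~Donoso and S.~Petite. Non-determinism in group actions and topological minimal self-joinings. arXiv:2609.26479.

\bibitem{BBE} B.~M. Braga, A.~Buss and R.~Exel. Dynamics in large scale geometry. arXiv:2604.24452.

\bibitem{CM} P.-E. Caprace and N.~Monod. Decomposing locally compact groups into simple pieces. \emph{Math. Proc. Cambridge Philos. Soc.}, 150:97--128, 2011.

\bibitem{CCP} T.~Ceccherini-Silberstein, M.~Coornaert and X.~K. Phung. Invariant sets and nilpotency of endomorphisms of algebraic sofic shifts. arXiv:2010.01967.

\bibitem{DMP} S.~Donoso, A.~Maass and S.~Petite. A geometric framework for asymptoticity and expansivity in topological dynamics. arXiv:2210.00115.

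\bibitem{Gr} R.~I. Grigorchuk. Just infinite branch groups. In \emph{New horizons in pro-$p$ groups}, Progr. Math. 184. Birkh\"auser, 2000.

\bibitem{GR} P.~Guillon and G.~Richard. Asymptotic behavior of dynamical systems and cellular automata. Preprint, 2010.

\bibitem{Ka} S.~K. Kaul. On pointwise periodic transformation groups. \emph{Proc. Amer. Math. Soc.}, 27:391--394, 1971.

\bibitem{LSXX} B.~Liang, E.~Shi, Z.~Xie and H.~Xu. The non-coexistence of distality and expansivity for group actions on infinite compacta. arXiv:2110.00341.

\bibitem{MS} T.~Meyerovitch and V.~Salo. On pointwise periodicity in tilings, cellular automata, and subshifts. \emph{Groups Geom. Dyn.}, 13(2):549--578, 2019. arXiv:1703.10013.

\bibitem{Mo} D.~Montgomery. Pointwise periodic homeomorphisms. \emph{Amer. J. Math.}, 59:118--120, 1937.

\bibitem{Re} C.~D. Reid. Equicontinuity, orbit closures and invariant compact open sets for group actions on zero-dimensional spaces. arXiv:1710.00627.

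\end{thebibliography}

\end{document}
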